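\documentclass[journal,12pt,onecolumn,draftclsnofoot,twoside]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks[2]
\title{Sharp Rogers--Shephard Inequalities\\for R\'enyi Entropy of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the sharp entropic Rogers--Shephard inequality to every
positive R\'enyi order. If $X,X'$ are independent copies of a
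log-concave random vector in $\R^n$ and $q=2p/(1+p)$, then
$h_p(X-X')\le h_q(X)+nc_p$ with an explicit constant $c_p$, and the
extremizers are the affine images of exponential products. For $p>1$
this strengthens the inequality $h_p(X-X')\le h_p(X)+n\log2$ of Han,
Zhan, Zhou and Zhu. For $p<1$, where their inequality fails, it gives
the optimal constant per dimension, which we also find for weighted
differences. We then compute the exact maximum of $h_p(X-X')-h_p(X)$
for each $0<p<1$ in every dimension $n\ge10^4\log(2/p)/(p(1-p))$. It
is attained only by uniform laws on simplices. On the line and on the
integers, the constant $\log2$ is valid for all orders. The main
tools are the log-concavity of the perspective of a density and a
one-dimensional transport argument averaged over a random dilation.
\end{abstract}

\section{Introduction}\label{sec:introduction}
\IEEEPARstart{T}{his} paper determines how much R\'enyi entropy a
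log-concave random vector can gain when it is replaced by the
difference of two independent copies. If $X$ has density $f$ on
$\R^n$, its R\'enyi entropy of order $p$ is
\[
 h_p(X)=\frac1{1-p}\log\int_{\R^n}f^p,\qquad p\in(0,1)\cup(1,\infty),
\]
with the limiting values $h_1(X)=h(X)=-\int f\log f$ and
$h_\infty(X)=-\log\|f\|_\infty$. Unless stated otherwise, $X$ has a
log-concave density and $X'$ is an independent copy. We say that $X$
is of \emph{exponential type} if it has the law of an invertible
affine image of $(E_1,\ldots,E_n)$, where the $E_i$ are independent
standard exponential variables.

The Rogers--Shephard inequality \cite{RS} bounds the volume of $K-K$
for a convex body $K$. Madiman and Kontoyiannis \cite{MK} conjectured
an analogue for Shannon entropy, and Melbourne and Tkocz \cite{MT}
proved the R\'enyi version for $p\ge2$. Recently Han, Zhan, Zhou and
Zhu \cite[Theorems 3 and 4]{HZZZ} settled the conjecture by proving
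\begin{equation}\label{eq:HZZZ}
 h_p(aX-bX')\le h_p(X)+n\log(a+b),\qquad a,b>0,\quad 1\le p\le\infty,
\end{equation}
with equality for finite $p$ exactly when $X$ is of exponential type.
They showed that for $p<1$ and $a=b$ the inequality fails in high
dimension, and asked for the value and the extremizers of
\[
 C_{n,p}=\sup_X\{h_p(X-X')-h_p(X)\},\qquad 0<p<1.
\]
The best upper bound known to us is $C_{n,p}\le n\log p/(p-1)$
\cite[Theorem VI.1]{MT}. It diverges as $p\downarrow0$, and it tends
to $n$ rather than $n\log2$ as $p\uparrow1$.

\subsection{A sharp bound for every order}
The restriction $p\ge1$ disappears when the entropy of $X$ is taken
at the order dictated by Young's convolution inequality. Let
$e_p=h_p(E_1)=\log p/(p-1)$, with $e_1=1$ and $e_\infty=0$. For
$0<p<\infty$, put
\begin{equation}\label{eq:cp}
 q=\frac{2p}{1+p},\qquad
 c_p=\log2+e_p-e_q=\frac1{1-p}\log\frac{4p^p}{(1+p)^{1+p}},
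\end{equation}
where $c_1=\log2$. Note that $c_p\to\log4$ as $p\downarrow0$.

\begin{theorem}[Sharp bound for every order]\label{thm:all}
For every $0<p<\infty$,
\begin{equation}\label{eq:all}
 \frac n2c_p\le h_p(X-X')-h_q(X)\le nc_p.
\end{equation}
The upper bound is attained if and only if $X$ is of exponential
type. Gaussian vectors attain the lower bound.
\end{theorem}

The lower bound is not new: it is the sharp Young inequality and its
converse \cite{Beckner,BL,Barthe}, or the entropy power inequality
when $p=1$. The upper bound is new for $p\ne1$. It says that, for the
autocorrelation of a log-concave function, Young's inequality can be
reversed with the square of its sharp constant. At $p=2$, for
instance, Plancherel's theorem turns \eqref{eq:all} into
\[
 (16/27)^{n/4}\|f\|_{4/3}\le\|\hat f\|_4\le(16/27)^{n/8}\|f\|_{4/3},
 \qquad \hat f(y)=\int f(x)e^{-2\pi ix\cdot y}\dd x.
\]
Theorem~\ref{thm:all} also gives the optimal comparison between any
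two orders.

\begin{corollary}[Two arbitrary orders]\label{cor:two}
For $0<p<\infty$ and $0<r\le\infty$,
\begin{equation}\label{eq:two}
 h_p(X-X')\le h_r(X)+n\bigl(\log2+e_p-e_{\max\{q,r\}}\bigr).
\end{equation}
If $r\ge q$, equality holds exactly for $X$ of exponential type. If
$r<q$, no smaller coefficient of $n$ is valid in all dimensions.
\end{corollary}

Since $p\ge q$ is equivalent to $p\ge1$, the choice $r=p$ recovers
\eqref{eq:HZZZ} for $a=b$ and explains why it stops at order one.

\subsection{Weighted differences}
By scaling we may take $a,b>0$ with $a+b=1$. Write
\[
 \bar h_p(X)=h_p(X)-ne_p
\]
for the entropy measured relative to an exponential product. This
quantity is nondecreasing in $p$ \cite{FMW}; see
Section~\ref{sec:preliminaries}.

\begin{theorem}[Weighted bound with a free order]\label{thm:main}
Let $0<p<\infty$, and let $\beta>0$ be such that
\begin{equation}\label{eq:betas}
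 \beta_1=p+(1-p)b\beta,\qquad \beta_2=p+(1-p)a\beta
\end{equation}
are positive. Then
\begin{equation}\label{eq:main}
 \bar h_p(aX-bX')\le(1-b\beta)\,\bar h_{\beta_1}(X)
 +(1-a\beta)\,\bar h_{\beta_2}(X)-(1-\beta)\,\bar h_\beta(X),
\end{equation}
with equality if and only if $X$ is of exponential type.
\end{theorem}

For $\beta=1$ the right side is
$a\bar h_{b+ap}(X)+b\bar h_{a+bp}(X)$. When $p>1$, both orders are
smaller than $p$, so \eqref{eq:main} strengthens \eqref{eq:HZZZ} for
all weights. A different choice of $\beta$ covers the remaining orders.

\begin{theorem}[Weighted bound below order one]\label{thm:below}
Let $0<p<1$. Define $\beta_1,\beta_2$ by \eqref{eq:betas}, with
\[
 \beta=\frac{2p}{p+\sqrt{p^2+4ab(1-p^2)}},
 \qquad\text{and put}\qquad
 \kappa=\frac{\beta_1\beta_2}{p\,\beta^{1-p}}.
\]
Then
\begin{equation}\label{eq:below}
 h_p(aX-bX')\le h_p(X)+\frac{n\log\kappa}{1-p}.
\end{equation}
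For the uniform law on a simplex, the two sides differ by at most
$\log(n+1)/(1-p)$. Hence the coefficient of $n$ is optimal for every
$p,a,b$.
\end{theorem}

\subsection{Exact constants below order one}
Let $U,U'$ be independent and uniform on an $n$-dimensional simplex.
As computed in \cite[Section VII]{HZZZ},
\begin{equation}\label{eq:simplex-value}
 h_p(U-U')-h_p(U)=\frac{\log S_{n,p}}{1-p},\qquad
 S_{n,p}=\frac{\Gamma(2n+1)\Gamma(np+1)}{\Gamma(n+1)\Gamma(np+n+1)},
\end{equation}
for $p\ne1$. By Stirling's formula this equals $nc_p+O_p(1)$. So
Corollary~\ref{cor:two} determines $C_{n,p}$ up to an additive error
independent of $n$. Our most delicate result removes this error.

\begin{theorem}[Extremality of the simplex]\label{thm:simplex}
Let $0<p<1$ and
\begin{equation}\label{eq:range}
 n\ge10^4\,\frac{\log(2/p)}{p(1-p)}.
\end{equation}
Then $C_{n,p}=(1-p)^{-1}\log S_{n,p}$, and the supremum is attained
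if and only if $X$ is uniformly distributed on a simplex.
\end{theorem}

We have not optimized the factor $10^4$. The next statement shows
that the order $1/(1-p)$ in \eqref{eq:range} is correct as
$p\uparrow1$. It also refutes the natural guess that $C_{n,p}$ is
always attained by a simplex or by an exponential product.

\begin{proposition}\label{prop:window}
Let $n\ge2$. If $1-1/n<p<1$, then $(1-p)^{-1}\log S_{n,p}<n\log2$.
If $0<p<2-2^{1/n}$, then $C_{n,p}>n\log2$. In particular, neither
family is extremal on the nonempty interval $1-1/n<p<2-2^{1/n}$.
\end{proposition}

Dimension one behaves differently, and the argument there also applies
on the integers. A law on $\mathbb Z$ is log-concave if its support
consists of consecutive integers and its masses satisfy
$\pi_k^2\ge\pi_{k-1}\pi_{k+1}$. Its R\'enyi entropy $H_p$ is defined
with sums in place of integrals.

\begin{theorem}[The line and the integers]\label{thm:line}
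Let $0<p\le\infty$. If $X$ has a log-concave density on $\R$, then
$h_p(X-X')\le h_p(X)+\log2$. If $X$ has a log-concave law on
$\mathbb Z$, then
\begin{equation}\label{eq:discrete}
 H_p(X-X')\le H_p(X)+\log2.
\end{equation}
Both constants are optimal for every $p$.
\end{theorem}

The Shannon case of \eqref{eq:discrete} answers a question in
\cite[Section VIII-B]{HZZZ}. The inequality was known for
$p\in\{2,\infty\}$ \cite{MT}, and for $p\ge2$ when the masses are
monotone \cite[Theorem 2.11]{MPC}.

\subsection{Proof strategy}
Theorem~\ref{thm:main} builds on the central idea of \cite{HZZZ}.
There the density of the difference at a point $d$ is placed in a
log-concave one-parameter family of intersection masses, and the
resulting inequality is integrated over $d$. That argument is carried
out for log-affine densities and then transferred by a lift to
dimension $n+1$. We apply it directly to the perspective
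$f_u(x)=f(x/u)^u$, used in \cite{FMW}. This makes the lift
unnecessary, and it lets the family start at an arbitrary scale
$\beta$. The freedom in $\beta$ is what produces sharp constants
below order one.

A single value of $\beta$ loses a bounded factor for the simplex. To
prove Theorem~\ref{thm:simplex}, we let the starting scale depend on
$d$, through the monotone transport between the level sets of the
difference density and those of the simplex model. The Jacobians are
handled as in the transport proof of the Pr\'ekopa--Leindler
inequality; compare \cite{Barthe}. Averaging over an explicit random
dilation gives a bound that is linear in $u\mapsto\log\int f^u$ and
exact for the simplex. A third-moment inequality of Bubeck and Eldan
\cite{BE} provides enough regularity of this function to finish the
proof.

\subsection{Further related inequalities}
For uniform laws on convex bodies, the $n$th root of the density of
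$X-X'$ is concave on its support. Within that class, extremality of
the simplex follows from the moment inequalities of Berwald and Borell
\cite{Berwald,Borell}. This concavity is not available for general
log-concave laws. Rogers--Shephard inequalities for supremal
convolutions appear in \cite{Colesanti,AGGJV,MMZZ}. At order zero, the
exact weighted bound follows from Godbersen's conjecture, proved by
Kotrbat\'y and Mouamine \cite{KM}. Its exponential rate
$(\sqrt a+\sqrt b)^2$ is the limit of $\kappa$ as $p\downarrow0$.

Section~\ref{sec:preliminaries} lists the results we quote.
Section~\ref{sec:intersections} proves Theorems~\ref{thm:main} and
\ref{thm:all} and Corollary~\ref{cor:two}, and
Section~\ref{sec:below} proves Theorem~\ref{thm:below}.
Section~\ref{sec:simplex} treats the exact constant, and
Section~\ref{sec:line} treats the line and the integers. The cases
that remain undecided are described in Section~\ref{sec:open}.

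\section{Preliminaries}\label{sec:preliminaries}
We write $|K|$ for Lebesgue measure, $x_+=\max\{x,0\}$, and
$(x)_k=x(x+1)\cdots(x+k-1)$. The law $\Beta(\alpha,\alpha')$ has
density $x^{\alpha-1}(1-x)^{\alpha'-1}/B(\alpha,\alpha')$ on $(0,1)$.
A log-concave density satisfies $f(x)\le Ce^{-c|x|}$ for some $C,c>0$
\cite[Lemma 1]{CS}. Thus $h_p(X)$ is finite, continuous and
nonincreasing in $p\in(0,\infty]$. Besides the Brunn--Minkowski and
sharp Young inequalities, we use the following four results.
\begin{enumerate}
\item Integrating a log-concave function over some of its variables
gives a log-concave function \cite{Prekopa}.
\item For a convex body $K\subseteq\R^n$, one has
$|K-K|\le\binom{2n}n|K|$, with equality only for simplices \cite{RS}.
\item If $a,b>0$, $a+b=1$, and $h(aX-bX')=h(X)$, then $X$ is of
exponential type \cite[Theorem 4]{HZZZ}. We need this only for the
equality cases in Section~\ref{sec:intersections}.
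\item A centered log-concave real random variable $Y$ satisfies
$|\E Y^3|\le2(\E Y^2)^{3/2}$ \cite[Lemma 2]{BE}.
\end{enumerate}

For $u>0$, define
\[
 f_u(x)=f(x/u)^u,\qquad m(u)=\log\int f^u,\qquad
 A(u)=\log\int f_u=m(u)+n\log u.
\]
The function $m$ is smooth, and $m''(u)$ is the variance of $\log f$
under the density proportional to $f^u$. The perspective of a convex
function is convex, so $(x,u)\mapsto f_u(x)$ is log-concave. Hence $A$
is concave \cite[Theorem 2.9]{FMW}, and
\begin{equation}\label{eq:variance}
 0\le m''(u)\le n/u^2.
\end{equation}
Since $A(1)=0$ and $A(u)=(1-u)\bar h_u(X)$, concavity also shows that
$\bar h_u(X)$ is nondecreasing in $u$.

\section{Intersections of perspectives}\label{sec:intersections}
In this section and the next, $a+b=1$ and $g$ is the density of
$aX-bX'$. The map $(x,d)\mapsto(bx+d,ax-d)$ preserves volume, so
$g(d)=\int f(bx+d)f(ax-d)\dd x$.

Fix $p$ and $\beta$ as in Theorem~\ref{thm:main}. For
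$0\le t\le\max\{1,p\}$, the numbers $\beta_1(t)=t+(1-t)b\beta$ and
$\beta_2(t)=t+(1-t)a\beta$ are positive. Set
\[
 H_d(t)=\int_{\R^n}f_{\beta_1(t)}(bx+td)\,f_{\beta_2(t)}(ax-td)\dd x.
\]
For $\beta=1$ and log-affine $f$, this is the family of
\cite[Section III]{HZZZ}, up to normalization.

\begin{lemma}\label{lem:H}
For each $d$, the function $H_d$ is finite and log-concave, with
$H_d(0)=e^{A(\beta)}$ and $H_d(1)=g(d)$. For $t>0$,
\[
 \int_{\R^n}H_d(t)\dd d=t^{-n}e^{A(\beta_1(t))+A(\beta_2(t))}.
\]
\end{lemma}
\begin{IEEEproof}
The integrand is the product of a bounded and an integrable function
of $x$. It is log-concave in $(x,t)$, because each factor is a
perspective composed with an affine map. At $t=0$ it equals
$f(x/\beta)^{b\beta}f(x/\beta)^{a\beta}=f_\beta(x)$, and at $t=1$ it
equals $f(bx+d)f(ax-d)$. The last formula follows from the
substitution $(x,d)\mapsto(bx+td,ax-td)$, which multiplies volume by
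$t^n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $p<1$. Log-concavity gives
\begin{equation}\label{eq:chord}
 H_d(0)^{1-p}H_d(1)^p\le H_d(p).
\end{equation}
Integrating over $d$, we obtain
\begin{equation}\label{eq:integrated}
 \log\Bigl(p^n\int g^p\Bigr)\le A(\beta_1)+A(\beta_2)-(1-p)A(\beta).
\end{equation}
If $p>1$, both inequalities are reversed. In either case, divide by
$1-p$ and use $1-\beta_1=(1-p)(1-b\beta)$ and
$1-\beta_2=(1-p)(1-a\beta)$. This gives \eqref{eq:main}. The case
$p=1$ follows by continuity.

The variable $aE_1-bE_2$ has density $e^{-y/a}$ for $y>0$ and
$e^{y/b}$ for $y<0$, so it has the same R\'enyi entropies as $E_1$.
Thus every term in \eqref{eq:main} vanishes for an exponential
product. The coefficients on the right sum to one, so equality is
preserved by invertible affine maps.

Conversely, suppose that equality holds for some $p\ne1$. Then
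\eqref{eq:chord} is an equality for almost every $d$. Fix such a $d$.
If $H_d(1)>0$, the concave function $\log H_d$ is affine on
$[0,\max\{1,p\}]$. If $H_d(1)=0$, then $H_d(p)=0$, and $H_d$ vanishes
between $1$ and $p$ because its positivity set is an interval
containing $0$. In both cases $H_d(t)=H_d(0)^{1-t}H_d(1)^t$ for all
$t$ between $1$ and $p$. Hence \eqref{eq:main} is an equality at all
these orders, with the same $\beta$, and by continuity at order one.

It remains to consider equality at order one, which reads
\[
 h(aX-bX')-h(X)=(1-\beta)\bigl(\bar h_1(X)-\bar h_\beta(X)\bigr).
\]
The right side is nonnegative by monotonicity of $\bar h_u$. The left
side is nonpositive by \eqref{eq:main} with $p=\beta=1$. So
$h(aX-bX')=h(X)$, and $X$ is of exponential type by
\cite[Theorem 4]{HZZZ}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:all} and Corollary~\ref{cor:two}]
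Take $a=b=1/2$ and $\beta=q$. Then $\beta_1=\beta_2=q$, and
\eqref{eq:main} becomes $\bar h_p((X-X')/2)\le\bar h_q(X)$. This is
the upper bound in \eqref{eq:all}, with its equality cases.

For $p\ne1$ and $\widetilde f(x)=f(-x)$,
\[
 h_p(X-X')-h_q(X)=\frac p{1-p}\log\frac{\|f*\widetilde f\|_p}{\|f\|_q^2},
 \qquad \frac2q=1+\frac1p.
\]
By the sharp Young inequality for $p>1$ and its converse for $p<1$
\cite{Beckner,BL}, Gaussian densities minimize this expression. A
standard Gaussian vector has entropy $\frac n2(\log2\pi+e_r)$ at order
$r$, so the minimum is $nc_p/2$. Continuity gives the case $p=1$.

For $r\ge q$, inequality \eqref{eq:two} and its equality cases follow
from $\bar h_q(X)\le\bar h_r(X)$, which is an equality for $X$ of
exponential type. For $r<q$, use $h_q(X)\le h_r(X)$. Since $h_r(U)$
does not depend on $r$, formula \eqref{eq:simplex-value} shows that
the coefficient $c_p$ is optimal when $p\ne1$. For $p=1$, use
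$h_1(U-U')\ge h_{p'}(U-U')$ and let $p'\downarrow1$.
\end{IEEEproof}

\section{Orders below one}\label{sec:below}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:below}]
The chosen $\beta$ lies in $(0,1)$ and solves
$ab(1-p^2)\beta^2=p^2(1-\beta)$. By expanding \eqref{eq:betas}, one
sees that this equation is equivalent to
\begin{equation}\label{eq:harmonic}
 \frac1\beta=\frac b{\beta_1}+\frac a{\beta_2}.
\end{equation}
Thus $\beta_1,\beta_2\in(p,1)$, and $\beta$ lies between them.
Inequality \eqref{eq:integrated} reads
\[
 \log\int g^p\le n\log\kappa+m(\beta_1)+m(\beta_2)-(1-p)m(\beta).
\]
As $m(1)=0$, it suffices to prove $L(m)\ge0$, where
\[
 L(\varphi)=\varphi(p)+p\varphi(1)+(1-p)\varphi(\beta)
 -\varphi(\beta_1)-\varphi(\beta_2).
\]
Replacing the convex function $m$ by its piecewise linear interpolant
at $p,\beta,1$ does not increase $L$. This interpolant is an affine
function plus a nonnegative multiple of $u\mapsto(\beta-u)_+$. The
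functional $L$ vanishes on affine functions, and its value on
$(\beta-u)_+$ is $\min\{\beta_1,\beta_2\}-p>0$. This proves
\eqref{eq:below}.

Now let $f$ be uniform on $\Sigma=\{x\in[0,\infty)^n:\sum_ix_i\le1\}$.
Put $d^+=\sum_i(d_i)_+$ and $d^-=\sum_i(-d_i)_+$. If the number
$\min\{a-d^+,b-d^-\}$ is positive, then $a\Sigma\cap(b\Sigma+d)$ is a
translate of $\Sigma$ dilated by this number. With $w=ab\beta$, it
follows that
\[
 g(d)=\frac{|a\Sigma\cap(b\Sigma+d)|}{(ab)^n|\Sigma|^2}
 \ge\frac{\beta^n}{|\Sigma|}
 \qquad\text{on }\Omega=\{d^+\le a-w,\ d^-\le b-w\}.
\]
Splitting $\Omega$ into orthants and using the Cauchy--Schwarz
inequality gives
\[
 \frac{|\Omega|}{|\Sigma|}=\sum_{k=0}^n\binom nk^2(a-w)^k(b-w)^{n-k}
 \ge\frac{(\sqrt{a-w}+\sqrt{b-w})^{2n}}{n+1}.
\]
By \eqref{eq:betas} and \eqref{eq:harmonic},
$p(1-b\beta)=\beta_1-b\beta=a\beta\beta_1/\beta_2$. Hence
$a-w=a^2\beta\beta_1/(p\beta_2)$, and similarly
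$b-w=b^2\beta\beta_2/(p\beta_1)$. One more use of
\eqref{eq:harmonic} yields
$(\sqrt{a-w}+\sqrt{b-w})^2=\beta_1\beta_2/(p\beta)$. Therefore
$\int g^p\ge(n+1)^{-1}\kappa^n|\Sigma|^{1-p}$, as required.
\end{IEEEproof}

\section{Extremality of the simplex}\label{sec:simplex}
In this section $0<p<1$, $g$ is the density of $X-X'$, and
\[
 \eps=1-p,\qquad\sigma=np+n+1.
\]

\subsection{A random dilation}
Let $T=T_0T_1\cdots T_n$, where the factors are independent, $T_k=1$
with probability $(np+k)/(n+k)$, and otherwise $T_k$ has law
$\Beta(np+k,1)$. Then $0<T\le1$, and for $s>-np$,
\begin{equation}\label{eq:Mellin}
 \E T^s=\prod_{k=0}^n\frac{(np+k)(n+k+s)}{(n+k)(np+k+s)}.
\end{equation}
For integers $l\ge0$, this simplifies to
\begin{equation}\label{eq:moments}
 \E T^l=\frac{(np)_l\,(2n+1)_l}{(n)_l\,(\sigma)_l}.
\end{equation}
Let $Z\sim\Beta(n,n+1)$ be independent of $T$, and put
\[
 \xi=1-T(1-Z),\qquad\Lambda=TZ/\xi\in(0,1].
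\]
Finally, let $\xi_1\sim\Beta(n,np+1)$ and $\xi_0\sim\Beta(n+1,np)$.

\begin{lemma}\label{lem:mixture}
For every measurable $\varphi\ge0$ on $(0,1)$,
\[
 \E[\Lambda\varphi(\xi)]=p\,\E\varphi(\xi_1),\qquad
 \E[(1-\Lambda)\varphi(\xi)]=\eps\,\E\varphi(\xi_0).
\]
\end{lemma}
\begin{IEEEproof}
For integers $l\ge0$, formula \eqref{eq:moments} gives
\begin{align*}
 \E[\Lambda\xi(1-\xi)^l]&=\E T^{l+1}\,\frac{n\,(n+1)_l}{(2n+1)_{l+1}}
 =\frac{(np)_{l+1}}{(\sigma)_{l+1}}=p\,\E[\xi_1(1-\xi_1)^l],\\
 \E(1-\xi)^l&=\frac{(np)_l}{(\sigma)_l}\,\frac{n+l}n
 =p\,\E(1-\xi_1)^l+\eps\,\E(1-\xi_0)^l.
\end{align*}
Finite measures on $[0,1]$ are determined by their moments. The first
line therefore proves the first identity, and subtracting it from the
identity given by the second line proves the other.
\end{IEEEproof}

\begin{lemma}\label{lem:concentration}
One has $\E|T-q|\le q\sqrt{\eps/(np)}+q\eps/(2\sigma)$. If
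$0<s<np-1$, then
\begin{equation}\label{eq:negative}
 \log\E(q/T)^s\le\frac{\eps s(s+1)}{np-s-1}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The first claim follows from two consequences of \eqref{eq:moments}:
\[
 \E T=\frac{p(2n+1)}\sigma=q\Bigl(1-\frac\eps{2\sigma}\Bigr),\qquad
 \frac{\Var T}{(\E T)^2}=\frac{\eps(n(2+p)+2)}{p(2n+1)(\sigma+1)}
 \le\frac\eps{np}.
\]
For the second, \eqref{eq:Mellin} and $\log(1+y)\le y$ give
\begin{align*}
 \log\E T^{-s}&\le\sum_{k=0}^n\frac{sn\eps}{(n+k)(np+k-s)}\\
 &\le s\sum_{k=0}^n\frac{n\eps}{(n+k)(np+k)}
 +\sum_{k=0}^\infty\frac{\eps s^2}{(np+k-s-1)(np+k-s)}.
\end{align*}
In the last line, the first sum is at most its initial term
$\eps/(np)$ plus the corresponding integral over $[0,n]$, which equals
$\log(1/q)$. The second sum telescopes to $\eps s^2/(np-s-1)$. These
bounds imply \eqref{eq:negative}.
\end{IEEEproof}

\subsection{A bound that is exact for the simplex}
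The following estimate needs no assumption on the dimension. Its
expectations are finite, because $|m(u)|\le C+n|\log u|$ on $(0,2]$ by
convexity of $m$ and concavity of $A$.

\begin{proposition}\label{prop:transport}
For every log-concave probability density $f$,
\begin{equation}\label{eq:transport}
 \log\int g^p\le\log S_{n,p}+2\,\E m(T)-\eps\,\E m(2-2\xi_0).
\end{equation}
If $f$ is uniform on a convex body and equality holds, then the body
is a simplex.
\end{proposition}
\begin{IEEEproof}
\emph{Step 1: rearrangement.} The function
$G(d,u)=\int f_u(x)f_u(x-d)\dd x$ is log-concave on
$\R^n\times(0,\infty)$, and
\[
 G(d,1)=g(d),\qquad G(0,u)=u^ne^{m(2u)},\qquad
 \int G(d,u)\dd d=u^{2n}e^{2m(u)}.
\]
For $r>0$, let $\gamma_u(r)$ be the largest $y\ge0$ such that
$|\{G(\cdot,u)\ge y\}|\ge r^n$. Under the measure $nr^{n-1}\dd r$,
this function is equimeasurable with $G(\cdot,u)$.

Write $\gamma=\gamma_1$ and $R^n=|\{g>0\}|\in(0,\infty]$. By the
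Brunn--Minkowski inequality, $\gamma$ is log-concave, so it is
positive and continuous on $(0,R)$. It decays at least exponentially,
and $\gamma(0+)=\max g=g(0)$.

If $u=\lambda+(1-\lambda)\theta$ with $0<\lambda\le1$ and $\theta>0$,
then $G(\lambda d,u)\ge g(d)^\lambda G(0,\theta)^{1-\lambda}$.
Dilating the set $\{g\ge\gamma(r)\}$ by $\lambda$, we obtain
\begin{equation}\label{eq:rearranged}
 \gamma_u(\lambda r)\ge\gamma(r)^\lambda
 \bigl(\theta^ne^{m(2\theta)}\bigr)^{1-\lambda},\qquad0<r<R.
\end{equation}

\emph{Step 2: transport to the simplex model.} Put $I=\int g^p$ and
$I_0=nB(n,np+1)$, so that $S_{n,p}=\binom{2n}nI_0$. Define an
increasing $C^1$ bijection $r:(0,1)\to(0,R)$ by
\[
 \int_0^{r(x)}\gamma(y)^pny^{n-1}\dd y=I\cdot\PP(\xi_1\le x).
\]
Introduce the positive functions
\[
 \rho(x)=\frac{r(x)}x,\qquad j(x)=\frac{xr'(x)}{r(x)},\qquad
 \eta(x)=\frac{\gamma(r(x))}{(1-x)^n}.
\]
Differentiating the definition of $r$ gives
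\begin{equation}\label{eq:Jacobian}
 \eta^p\rho^nj=I/I_0.
\end{equation}

We next check integrability. The function $\rho$ has a positive finite
limit at $0$ and is bounded below. Exponential decay of $\gamma$ gives
$r(x)\le C(1-\log(1-x))$. Thus $\log\rho$ and $\log r$ are integrable
under the laws of $\xi_0$ and $\xi_1$. By differentiation, one checks
that
\[
 \PP(\xi_1\le x)-\PP(\xi_0\le x)=\frac{x^n(1-x)^{np}}{nB(n,np+1)}.
\]
For an increasing $C^1$ function $\varphi$ integrable under both laws,
Tonelli's theorem then gives
$n(\E\varphi(\xi_0)-\E\varphi(\xi_1))=\E[\xi_1\varphi'(\xi_1)]$.
Apply this to $\log r(x)$ and to $\log x$. We find that
$\E j(\xi_1)$ is finite and
\begin{equation}\label{eq:parts}
 n\,\E\log\rho(\xi_0)-n\,\E\log\rho(\xi_1)=\E j(\xi_1)-1.
\end{equation}
Since $\eta(x)\le g(0)(1-x)^{-n}$, equation \eqref{eq:Jacobian} bounds
$\log j$ from below by an integrable function. Hence $\log j(\xi_1)$
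and $\log\eta(\xi_1)$ are integrable too.

\emph{Step 3: a fixed dilation.} Fix $0<u\le1$. For $0<z<1$, set
\[
 \theta=u(1-z),\qquad x=1-\theta,\qquad\lambda=uz/x,\qquad
 y(z)=\lambda r(x)=uz\rho(x).
\]
Then $u=\lambda+(1-\lambda)\theta$. As $x\rho'/\rho=j-1$, the
arithmetic--geometric mean inequality gives
\[
 y'(z)=u\rho(x)\bigl(1-\lambda+\lambda j(x)\bigr)\ge u\rho(x)j(x)^\lambda>0.
\]
By \eqref{eq:rearranged},
$\gamma_u(y(z))\ge u^n(1-z)^n\eta(x)^\lambda e^{(1-\lambda)m(2\theta)}$.
Substituting $y=y(z)$ in
$\int_0^\infty\gamma_u(y)ny^{n-1}\dd y=u^{2n}e^{2m(u)}$, we obtain
\begin{equation}\label{eq:fixed-u}
 e^{2m(u)}\ge\int_0^1\bigl(\eta(x)j(x)\bigr)^\lambda\rho(x)^n
 e^{(1-\lambda)m(2\theta)}\,nz^{n-1}(1-z)^n\dd z.
\end{equation}

\emph{Step 4: averaging.} The weight $nz^{n-1}(1-z)^n$ is the density
of $Z$ divided by $\binom{2n}n$. Take logarithms in
\eqref{eq:fixed-u}, apply Jensen's inequality, and average over $u=T$.
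The variables $x,\lambda$ become $\xi,\Lambda$, so
Lemma~\ref{lem:mixture} yields
\begin{align*}
 &\log\binom{2n}n+2\,\E m(T)-\eps\,\E m(2-2\xi_0)\\
 &\qquad\ge p\,\E\log\bigl(\eta(\xi_1)j(\xi_1)\bigr)
 +np\,\E\log\rho(\xi_1)+n\eps\,\E\log\rho(\xi_0)\\
 &\qquad=\log\frac I{I_0}+\eps\,\E\bigl[j(\xi_1)-1-\log j(\xi_1)\bigr].
\end{align*}
The last line uses \eqref{eq:Jacobian} and \eqref{eq:parts}. Its final
expectation is nonnegative, which proves \eqref{eq:transport}.

Equality forces $j=1$. Then $\rho$ and $\eta$ are constant, $R=\rho$,
and $\gamma(r)=g(0)(1-r/R)^n$ on $(0,R)$. Since $\int g=1$, this gives
$g(0)R^n=\binom{2n}n$. For the uniform law on $K$, we have
$g(0)=1/|K|$ and $R^n=|K-K|$. So $K$ attains equality in the
Rogers--Shephard inequality and is a simplex.
\end{IEEEproof}

\subsection{Regularity of the power integrals}
To compare the right side of \eqref{eq:transport} with $m(p)$, we need
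to know that $m''$ cannot grow too quickly toward the origin.

\begin{lemma}\label{lem:regularity}
For $0<u\le t$,
\[
 u^3m''(u)\le\min\bigl\{n+1,\,(t/u)^{2\sqrt n}\bigr\}\,t^3m''(t).
\]
\end{lemma}
\begin{IEEEproof}
By Tonelli's theorem,
\[
 \mu(u):=m(u)-\log u=\log\int_\R e^{-uy}\,|\{f\ge e^{-y}\}|\dd y.
\]
The integrand is log-concave in $y$. Thus $\mu''$ and $-\mu'''$ are
the variance and the third central moment of a log-concave law. By
\cite[Lemma 2]{BE}, the function $\tau=(\mu'')^{-1/2}$ satisfies
$\tau'\le1$. Put
\[
 \zeta(u)=\frac u{\tau(u)}=\sqrt{1+u^2m''(u)}.
\]
By \eqref{eq:variance}, $1\le\zeta\le\sqrt{n+1}$. We have
\[
 u^3m''(u)=\bigl(u-\tau(u)\bigr)\,\zeta(u)\bigl(\zeta(u)+1\bigr),
\]
and the factor $u-\tau(u)$ is nonnegative and nondecreasing. It
follows that
$u^3m''(u)\le\max\{1,\zeta(u)/\zeta(t)\}^2\,t^3m''(t)$. The ratio
$\zeta(u)/\zeta(t)$ is at most $\sqrt{n+1}$. It is also at most
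$(t/u)^{\sqrt n}$, because
$(\log\zeta)'(u)\ge(1-\zeta(u))/u\ge-\sqrt n/u$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:simplex}]
Put $N=np\eps$. By \eqref{eq:range}, $N\ge10^4\log(2/p)>6900$. Let
\[
 m_0(u)=m(u)-m(q)-m'(q)(u-q)\ge0.
\]
Since $\E T=p(2n+1)/\sigma$ and $\E(1-\xi_0)=np/\sigma$, every affine
function $\ell$ satisfies
$2\,\E\ell(T)-\eps\,\E\ell(2-2\xi_0)=\ell(p)+p\ell(1)$. Using this,
$m(1)=0$, and $m_0(2-2\xi_0)\ge0$ in \eqref{eq:transport}, we get
\begin{equation}\label{eq:reduction}
 \log\int g^p\le\log S_{n,p}+m(p)-D,\qquad
 D=m_0(p)+pm_0(1)-2\,\E m_0(T).
\end{equation}
We will show that $D\ge0$. By Taylor's formula,
$D=\int_0^1k(t)m''(t)\dd t$, where
\[
 k(t)=\begin{cases}
 (t-p)_+-2\,\E(t-T)_+,&0<t<q,\\
 p(1-t)-2\,\E(T-t)_+,&q<t<1.
 \end{cases}
\]
Note that $q-p=p(1-q)=q\eps/2$, and that $\E|T-q|\le q\eps/16$ by
Lemma~\ref{lem:concentration}. Set
\[
 t_1=q(1-\eps/4),\qquad\omega=\min_{t_1\le t\le q}t^3m''(t).
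\]
We treat three intervals separately.

On $(q,1)$, the bound $T\le1$ gives
$(T-t)_+\le\frac{1-t}{1-q}(T-q)_+$. Hence
$k(t)\ge\frac{1-t}{1-q}(q\eps/2-q\eps/8)\ge0$.

On $(t_1,q)$, we have $k(t)\ge q\eps/4-q\eps/8=q\eps/8$ and
$m''(t)\ge\omega/q^3$. This interval has length $q\eps/4$, so it
contributes at least $\omega\eps^2/(32q)$.

On $(0,t_1)$, apply \eqref{eq:negative} with $s=np/9-1$. Markov's
inequality gives $\PP(T<v)\le(v/q)^se^{s\eps/8}$, and so
\[
 -k(t)\le2\int_0^t\PP(T<v)\dd v\le\frac{2t}{s+1}(t/q)^se^{s\eps/8}.
\]
Lemma~\ref{lem:regularity} gives
$m''(t)\le\omega t^{-3}\min\{n+1,(q/t)^{2\sqrt n}\}$ on this interval.

Adding the three contributions and substituting $t=qy$, we obtain
\[
 D\ge\frac{\omega\eps^2}{32q}(1-Q),\qquad
 Q=\frac{64e^{s\eps/8}}{(s+1)\eps^2}\int_0^{1-\eps/4}
 y^{s-2}\min\{n+1,y^{-2\sqrt n}\}\dd y.
\]
We claim that $Q<1$. Since $np>6900$, we have $s-1\ge np/10$, that is,
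$(s-1)\eps\ge N/10$. If $p\le1/2$, use the first entry of the minimum
and $n+1\le4N/p$. This gives
\[
 Q\le\frac{64e^{1/8}(n+1)}{(s-1)^2\eps^2}\,e^{-(s-1)\eps/8}
 \le\frac{3\cdot10^4}{Np}\,e^{-N/80}\le\frac5p\Bigl(\frac p2\Bigr)^{125}<1.
\]
If $p>1/2$, then $n\ge4N>27600$, so $s/4\ge n/80\ge2\sqrt n+1$. The
second entry of the minimum bounds the integrand by $y^{3s/4-1}$.
Hence
\[
 Q\le\frac{256}{3s^2\eps^2}\,e^{-s\eps/16}\le\frac{25600}{3N^2}<1.
\]
Thus $D\ge0$, and \eqref{eq:reduction} gives
$h_p(X-X')-h_p(X)\le(1-p)^{-1}\log S_{n,p}$.

Simplices attain this bound by \eqref{eq:simplex-value}. Conversely,
equality forces $D=0$, and hence $\omega=0$. Then $m''$ vanishes at
some point, so $f$ is constant almost everywhere on its support.
Equality must also hold in \eqref{eq:transport}, and
Proposition~\ref{prop:transport} shows that the support is a simplex.
\end{IEEEproof}

\subsection{Orders close to one}
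\begin{IEEEproof}[Proof of Proposition~\ref{prop:window}]
The function
\[
 p\mapsto\log S_{n,p}=\log\binom{2n}n-\sum_{k=1}^n\log(1+np/k)
\]
is strictly convex. It agrees with $n(1-p)\log2$ at $p=1-1/n$ and at
$p=1$. This proves the first assertion.

For the second, let $f$ be the density of $(E_1,\ldots,E_n)$. Fix
$0<\lambda<p$ and put $\varphi(x)=\exp(\lambda\sum_ix_i)$. For
$\tau\ge0$, the function $F_\tau=fe^{-\tau\varphi}$ is log-concave.
Let $g_\tau(d)=\int F_\tau(x)F_\tau(x-d)\dd x$. For the normalization
of $F_\tau$, the quantity $(1-p)(h_p(X-X')-h_p(X))$ equals
\[
 J(\tau)=\log\int g_\tau^p-\log\int F_\tau^p-p\log\int F_\tau,
 \qquad J(0)=n(1-p)\log2.
\]
Consider the probability density proportional to
$g_0(d)^{p-1}f(x)f(x-d)$. Under this law, the coordinates $d_i$ are
independent with density $\frac p2e^{-p|d_i|}$. Given $d$, the
differences $x_i-(d_i)_+$ are independent exponential variables of
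rate $2$. By symmetry, $\varphi(x)$ and $\varphi(x-d)$ have the same
mean, namely $[(2p-\lambda)/((2-\lambda)(p-\lambda))]^n$. Jensen's
inequality, applied first in $x$ and then in $d$, gives
\[
 \log\int g_\tau^p\ge\log\int g_0^p
 -2p\tau\Bigl(\frac{2p-\lambda}{(2-\lambda)(p-\lambda)}\Bigr)^n.
\]
Also $\int F_\tau\le1$, and by dominated convergence,
\[
 \log\int F_\tau^p=\log\int f^p-p\tau\Bigl(\frac p{p-\lambda}\Bigr)^n+o(\tau)
 \qquad(\tau\downarrow0).
\]
Consequently,
\[
 J(\tau)-J(0)\ge p\tau\Bigl(\frac p{p-\lambda}\Bigr)^n
 \Bigl[1-2\Bigl(\frac{2p-\lambda}{p(2-\lambda)}\Bigr)^n\Bigr]+o(\tau).
\]
As $\lambda\uparrow p$, the bracket tends to $1-2(2-p)^{-n}$, which is
positive when $p<2-2^{1/n}$. Choosing $\lambda$ close to $p$ and then
$\tau$ small gives $J(\tau)>J(0)$. Finally, $2^{1/n}<1+1/n$ for
$n\ge2$, so the stated interval is nonempty.
\end{IEEEproof}

\section{The line and the integers}\label{sec:line}
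The next lemma rests on a classical fact from hypothesis testing:
under a monotone likelihood ratio, one error probability is a convex
function of the other.

\begin{lemma}\label{lem:line}
Let $Y,Y'$ be independent with a density $f$ on $\R$ whose positivity
set is an interval $J$. Let $t>0$, and suppose that $f(x+t)/f(x)$ is
nonincreasing on $J$. If $[z,z+t]$ is contained in the closure of $J$,
then
\[
 \PP(|Y-Y'|\le t)\ge\PP(z\le Y\le z+t).
\]
\end{lemma}
\begin{IEEEproof}
Let $F$ be the distribution function of $Y$. The function
\[
 \psi(u)=1-F\bigl(F^{-1}(u)+t\bigr)
 =\int_u^1\frac{f(F^{-1}(v)+t)}{f(F^{-1}(v))}\dd v
\]
extends to a continuous convex function on $[0,1]$, with $\psi(0)\le1$
and $\psi(1)=0$. Put $\alpha=F(z)$ and $\alpha'=1-F(z+t)=\psi(\alpha)$.
Bounding $\psi$ by its chords over $[0,\alpha]$ and $[\alpha,1]$, we get
\[
 \PP(|Y-Y'|>t)=2\int_0^1\psi
 \le\alpha(1+\alpha')+(1-\alpha)\alpha'=\alpha+\alpha'.
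\]
Passing to complements proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:line}]
In the continuous case, put $Y=X$ and $W=(X-X')/2$. In the discrete
case, put $Y=X+V$ and $W=(X-X'+V)/2$, where $V$ is uniform on
$(-1/2,1/2)$ and independent of $X,X'$. Then $h_p(Y)=H_p(X)$ and
$h_p(W)=H_p(X-X')-\log2$. In both cases it suffices to prove
$h_p(W)\le h_p(Y)$.

Let $f$ and $g$ be the densities of $Y$ and $W$, and let
$0<y<\|f\|_\infty$. The set $\{f>y\}$ is an interval of some length
$t>0$, which is an integer in the discrete case. For this $t$,
log-concavity gives the hypothesis of Lemma~\ref{lem:line}. Moreover,
\[
 \PP(|Y-Y'|\le t)=\PP(|W|\le t/2).
\]
This is immediate in the continuous case. In the discrete case, both
sides equal $\PP(|X-X'|<t)+\frac12\PP(|X-X'|=t)$. Therefore
\begin{equation}\label{eq:majorization}
 \int(f-y)_+=\PP(f(Y)>y)-yt\le\PP(|W|\le t/2)-yt\le\int(g-y)_+.
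\end{equation}
The inequality between the outer terms is trivial for
$y\ge\|f\|_\infty$. Since $\int f=\int g$, it is equivalent to
$\int\min\{g,y\}\le\int\min\{f,y\}$. Now use
\begin{align*}
 v^p&=p(p-1)\int_0^\infty(v-y)_+\,y^{p-2}\dd y&&(p>1),\\
 v^p&=p(1-p)\int_0^\infty\min\{v,y\}\,y^{p-2}\dd y&&(0<p<1).
\end{align*}
These identities give $h_p(W)\le h_p(Y)$ for $p\ne1,\infty$. Both
densities are bounded with exponentially decaying tails, so the two
remaining orders follow by taking limits.

The exponential law attains equality in the continuous case. In the
discrete case, $H_p(X-X')-H_p(X)$ tends to $\log2$ along geometric
laws whose mean tends to infinity \cite[Section VI]{MT}.
\end{IEEEproof}

\section{Open problems}\label{sec:open}
Our results give $C_{1,p}$ for all $p$, the limit of $C_{n,p}/n$, and
$C_{n,p}$ itself under \eqref{eq:range}. They do not give the exact
value when $n\ge2$ and \eqref{eq:range} fails. For large $n$, this
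leaves two short intervals of orders.

\medskip
\noindent\emph{Orders near zero.}
Does the simplex remain extremal for $n\ge2$ and $p=O(\log n/n)$? The
Rogers--Shephard inequality suggests that it does. In this range our
estimates for the lower tail of $T$ are too weak.

\medskip
\noindent\emph{Orders near one.}
Proposition~\ref{prop:window} shows that other laws take over somewhere
in the range $1-p=O(1/n)$. Exponential densities truncated to a simplex
are natural candidates. Is there an absolute constant $c>0$ such that
$C_{n,p}=n\log2$ whenever $1-c/n\le p<1$? By the same proposition,
such a constant cannot exceed $\log2$.

\medskip
\noindent\emph{Unequal weights.}
For fixed $a\ne b$ and $0<p<1$, does the simplex maximize
$h_p(aX-bX')-h_p(X)$ in all sufficiently high dimensions?
Theorem~\ref{thm:below} proves this up to an error $\log(n+1)/(1-p)$.

\end{document}
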